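\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator*{\E}{\mathbf{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Disc}{\mathrm{Disc}}
\newcommand{\IP}{\mathsf{IP}}
\newcommand{\Rbar}{\bar{\mathrm{R}}}
\newcommand{\Rbarow}{\bar{\mathrm{R}}^{\mathrm{ow}}}
\newcommand{\ind}[1]{\mathbf{1}(#1)}

\title{A short proof of the discrepancy lower bound\\ for distributed estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In distributed estimation, two players with private distributions $p$ and $q$
must approximate $\E_{x\sim p,\,y\sim q}[f(x,y)]$ to within $\eps$. Gopalan,
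Meka, Raghavendra, Singhal and Wigderson proved that if a Boolean function $f$
has discrepancy $2^{-\Omega(k)}$ under a product distribution, then the numbers
of bits sent by the two players satisfy
$(1+M_A/k)(1+M_B/k)=\Omega(1/\eps^2)$. Their argument uses blockwise-dense
decompositions from query-to-communication lifting. We give a short,
self-contained proof.
\begin{itemize}
\item \textbf{No decomposition.} We apply the chain rule to each player's
samples twice, once forwards and once backwards, and complete a square.
\item \textbf{Range of parameters.} The proof works for all
$\eps\ge\Disc^{1/4}$, compared with $\eps>\Disc^{1/200}$ before. One further
moment calculation allows failure probability $1/3$ in place of $\eps^2$.
\end{itemize}
\end{abstract}

\section{Introduction}

A two-party protocol usually evaluates a function on one pair of inputs.
Gopalan, Meka, Raghavendra, Singhal and Wigderson \cite{GMRSW25} asked how much
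communication is needed to evaluate its average over two privately held
distributions.

\begin{definition}[Distributed estimation \cite{GMRSW25}]
Let $\X,\Y$ be finite and let $f:\X\times\Y\to[-1,1]$ be public. Alice receives
a distribution $p$ on $\X$ and Bob a distribution $q$ on $\Y$. A protocol
\emph{estimates $f$ with error $\eps$ and failure probability $\delta$} if, for
all $p$ and $q$, its output is within $\eps$ of
$\E_{x\sim p,\,y\sim q}[f(x,y)]$ with probability at least $1-\delta$.
\end{definition}

Their debiasing protocol solves this problem with $O(n/\eps)$ bits when $f$ is
Boolean with $n$-bit inputs. Their main lower bound
\cite[Theorem~5.2]{GMRSW25} shows that this is optimal for functions of
exponentially small discrepancy. That lower bound is the subject of this paper.

\subsection{Our results}

\paragraph{Preliminaries and notation.}
Protocols have public coins and any number of rounds. The output is determined
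by the transcript and the coins. We write $M_A$ and $M_B$ for the worst-case
numbers of bits sent by Alice and by Bob. The least total cost of estimating $f$
with error $\eps$ and failure probability $1/3$ is $\Rbar_\eps(f)$, and
$\Rbarow_\eps(f)$ is its one-way analogue, in which the receiver produces the
answer. We write $\log$ for the binary logarithm.

\paragraph{The lower bound.}
We reprove the trade-off of \cite{GMRSW25} in the following form.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
Suppose that $f:\X\times\Y\to\{-1,1\}$ has discrepancy at most $2^{-4k}$ under
some product distribution. Then every protocol estimating $f$ with error
$\eps\ge2^{-k}$ satisfies
\[
\Bigl(1+\frac{M_A}{k}\Bigr)\Bigl(1+\frac{M_B}{k}\Bigr)
=\Omega\Bigl(\frac1{\eps^2}\Bigr).
\]
\end{theorem}

\paragraph{Comparison with the original proof.}
The only earlier proof we know is that of \cite{GMRSW25}. We keep its hard
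distribution and its plan of bounding a second moment, with discrepancy
controlling the cross terms. That proof carries out the plan in four stages:
\begin{enumerate}
\item It passes to a typical transcript.
\item It partitions the corresponding rectangle into conjunctive
blockwise-dense pieces, after extending the decomposition of
\cite{GLMWZ16,KMR17} to max-divergence.
\item It conditions each piece on two partial sums involving the fixed
coordinates, and shows that enough density survives.
\item It bounds the cross terms using two tensoring lemmas for discrepancy,
each of which discards further atypical events.
\end{enumerate}
The first three stages are replaced here by a single counting lemma
(Lemma~\ref{lem:free}). One lemma then covers all the cross terms
(Lemma~\ref{lem:pairs}). Each has a one-paragraph proof. The only tools are the
rectangle property of protocols and elementary facts about mutual information.

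\section{Lower bound from discrepancy over product distributions}

\begin{definition}
For $f:\X\times\Y\to\{-1,1\}$ and a product distribution
$\Theta=\Theta_X\times\Theta_Y$, let
\[
\Disc_\Theta(f)=\max_{S\subseteq\X,\;T\subseteq\Y}
\Bigl|\sum_{x\in S,\,y\in T}\Theta_X(x)\Theta_Y(y)f(x,y)\Bigr|.
\]
The minimum over all product distributions $\Theta$ is denoted
$\Disc^\times(f)$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $f:\X\times\Y\to\{-1,1\}$ satisfy $\Disc_\Theta(f)\le2^{-4k}$ for some
product distribution $\Theta$ and some real $k>0$. Let $\eps\ge2^{-k}$, and
consider any protocol that estimates $f$ with error $\eps$.
\begin{enumerate}
\item[(a)] If its failure probability is at most $\eps^2$, then
\[
\Bigl(1+\frac{8M_A}{k}\Bigr)\Bigl(1+\frac{8M_B}{k}\Bigr)\ge\frac1{310\,\eps^2}.
\]
\item[(b)] If its failure probability is at most $1/3$, then the same inequality
holds with a larger absolute constant in place of $310$.
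\end{enumerate}
\end{theorem}

Part (a) contains \cite[Theorem~5.2]{GMRSW25}. That theorem sets
$k_0=\frac1{240}\log(1/\Disc_\Theta(f))$ and assumes failure probability
$\eps^2$, error $\eps>\Disc_\Theta(f)^{1/200}$,\footnote{The base of this power
is inverted in the printed statement. We use the intended condition, which
appears in \cite[Corollary~5.3]{GMRSW25}.} and $M_A\le m_Ak_0$, $M_B\le m_Bk_0$
with $m_A,m_B>0$. Take $k=60k_0$. Then $\eps\ge\Disc_\Theta(f)^{1/4}=2^{-k}$ and
$1+8M_A/k\le2\lceil m_A\rceil$, and likewise for Bob. Hence
$\lceil m_A\rceil\lceil m_B\rceil\ge1/(1240\,\eps^2)$, which is their
conclusion.

Part (b) gives the following consequences at constant failure probability.

\begin{corollary}
There is an absolute constant $\eps_0>0$ such that, for
$f:\X\times\Y\to\{-1,1\}$ and $\Disc^\times(f)^{1/4}\le\eps\le\eps_0$,
\[
\Rbar_\eps(f)=\Omega\Bigl(\frac1\eps\log\frac1{\Disc^\times(f)}\Bigr),
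\qquad
\Rbarow_\eps(f)=\Omega\Bigl(\frac1{\eps^2}\log\frac1{\Disc^\times(f)}\Bigr).
\]
In particular, the inner product function has
$\Rbar_\eps(\IP_n)=\Omega(n/\eps)$ and $\Rbarow_\eps(\IP_n)=\Omega(n/\eps^2)$
for $2^{-n/8}\le\eps\le\eps_0$.
\end{corollary}

\begin{proof}
Let $k=\frac14\log(1/\Disc^\times(f))$, so that $k\ge\log(1/\eps)\ge1$. A player
who alone knows the answer can announce it using
$\lceil\log(1/\eps)\rceil\le2k$ bits, at the price of doubling the error. So a
protocol of total cost $C$ yields one with $M_A,M_B\le C+2k$, and a one-way
protocol yields one in which the receiver sends at most $2k$ bits. Apply
part~(b) and take $\eps_0$ small enough. The last claim uses
$\Disc^\times(\IP_n)\le2^{-n/2}$ (Lindsey's lemma, see \cite{KN97}).
\end{proof}

\subsection{Proof overview}

Give Alice $s$ samples from $\Theta_X$ and Bob $t$ samples from $\Theta_Y$,
where $s\approx M_A/k$ and $t\approx M_B/k$. The players must estimate the
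average $F$ of the $s\times t$ matrix of signs $f(X_i,Y_j)$. Before they
communicate, its entries are nearly orthogonal, so $F$ has variance about
$1/(st)$. We show that a constant fraction of this variance remains afterwards.

The difficulty is that the transcript can make entries cancel. Suppose it
reveals that $f(X_1,\cdot)=-f(X_2,\cdot)$. Then the first two rows add nothing
to $F$, although each of $X_1$ and $X_2$ may still look random by itself. If we
read the samples from left to right, we notice that $X_2$ is predictable. If we
read them from right to left, we notice that $X_1$ is. Call a sample \emph{free}
if it is unpredictable in both readings. By the chain rule, most samples are
free. Every other sample lies to the left or to the right of a free sample, so
no single one of them can cancel it.

Let $G$ be the part of $F$ that comes from pairs of free samples. Discrepancy
makes each term of $G$ nearly orthogonal to every other term of $F$, and to the
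protocol's output. So the error of the protocol has a component close to $G$,
and $\E[G^2]$ is of order $1/(st)$. The set of free samples may depend on the
input, which is why no partition into pieces with a common set of fixed
coordinates is needed.

\subsection{Preliminaries}

\begin{fact}\label{fact:disc}
If $|u(x)|\le L\,\Theta_X(x)$ and $|v(y)|\le L\,\Theta_Y(y)$ for all $x,y$, then
\[
\Bigl|\sum_{x,y}u(x)v(y)f(x,y)\Bigr|\le4L^2\,\Disc_\Theta(f).
\]
\end{fact}

\begin{proof}
By bilinearity, the left side is largest at a point where
$u(x)=\pm L\Theta_X(x)$ and $v(y)=\pm L\Theta_Y(y)$ for all $x,y$. These signs
divide $\X\times\Y$ into four rectangles, each contributing at most
$L^2\Disc_\Theta(f)$.
\end{proof}

\begin{fact}\label{fact:protocol}
Let $\Pi$ be the transcript of a deterministic protocol on independent inputs
$X,Y$. Then $X$ and $Y$ are independent given $\Pi$. Moreover
$I(X;\Pi)\le M_A$ and $I(Y;\Pi)\le M_B$.
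\end{fact}

\begin{proof}
The inputs that produce a given transcript form a rectangle, which gives the
first claim. Once $Y$ is fixed, the protocol branches only on Alice's bits, so
at most $2^{M_A}$ transcripts can occur. Thus
$I(X;\Pi)\le I(X;\Pi\mid Y)\le H(\Pi\mid Y)\le M_A$, where the first step uses
the independence of $X$ and $Y$. The bound for Bob is symmetric.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(a)}\label{sec:main}

Set $s=1+\lfloor8M_A/k\rfloor$ and $t=1+\lfloor8M_B/k\rfloor$. Draw
$X=(X_1,\dots,X_s)\sim\Theta_X^s$ and $Y=(Y_1,\dots,Y_t)\sim\Theta_Y^t$
independently, and give each player the empirical distribution of their own
samples. The quantity to be estimated is then
\[
F=\frac1{st}\sum_{i,j}Z_{ij},\qquad\text{where } Z_{ij}=f(X_i,Y_j).
\]
The next lemma is proved in Sections~\ref{sec:mse} and~\ref{sec:pairs}.

\begin{lemma}\label{lem:mse}
Let $\Pi$ be the transcript of a deterministic protocol on $(X,Y)$ with
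$M_A\le sk/8$ and $M_B\le tk/8$. For every function $h=h(\Pi)$ with values in
$[-1,1]$,
\[
\E\bigl[(F-h)^2\bigr]\ge\frac1{2st}-150\cdot4^{-k}.
\]
\end{lemma}

Let $h$ be the output of the given protocol. We may assume that $h\in[-1,1]$,
since $F\in[-1,1]$. The squared error is always at most $4$, and it exceeds
$\eps^2$ with probability at most $\eps^2$. Hence $\E[(F-h)^2]\le5\eps^2$.
Lemma~\ref{lem:mse} holds for each value of the coins, and so also on average
over them. As $4^{-k}\le\eps^2$, we get $1/(2st)\le155\eps^2$, which proves
part~(a). \qed

\subsection{Lower bounding the mean squared error}\label{sec:mse}

Write $P(x\mid\Pi,X_{<i})$ for the conditional probability that $X_i=x$ given
$\Pi$ and $X_1,\dots,X_{i-1}$. Define $P(x\mid\Pi,X_{>i})$ in the same way from
$\Pi$ and $X_{i+1},\dots,X_s$. Put
\[
L=e\cdot2^k,\qquad\eta=4L^2\,\Disc_\Theta(f)\le30\cdot4^{-k}.
\]

\begin{definition}[Free samples]
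The sample $X_i$ is \emph{free} if both of the ratios
\[
r_i^{<}=\frac{P(X_i\mid\Pi,X_{<i})}{\Theta_X(X_i)},\qquad
r_i^{>}=\frac{P(X_i\mid\Pi,X_{>i})}{\Theta_X(X_i)}
\]
are at most $L$. Let $a_i$ be the indicator of this event, and let $b_j$ be the
corresponding indicator for $Y_j$. Set $G_{ij}=a_ib_jZ_{ij}$.
\end{definition}

Note that $a_i$ is a function of $(\Pi,X)$ and $b_j$ is a function of
$(\Pi,Y)$.

\begin{lemma}[Most samples are free]\label{lem:free}
We have $\sum_i\E[1-a_i]\le2M_A/k$ and $\sum_j\E[1-b_j]\le2M_B/k$.
\end{lemma}

\begin{proof}
By the chain rule and Fact~\ref{fact:protocol},
\[
\sum_i\E[\ln r_i^<]=\ln2\cdot\sum_iI(X_i;\Pi\mid X_{<i})
=\ln2\cdot I(X;\Pi)\le M_A\ln2.
\]
Also $\E[1/r_i^<]\le1$, because its conditional expectation given
$(\Pi,X_{<i})$ is the $\Theta_X$-measure of the support of
$P(\cdot\mid\Pi,X_{<i})$. The function $\phi(r)=\ln r+1/r-1$ is nonnegative for
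all $r>0$, and it exceeds $k\ln2$ when $r>L$. By Markov's inequality,
\[
\sum_i\Pr[r_i^<>L]\le\frac1{k\ln2}\sum_i\E[\phi(r_i^<)]\le\frac{M_A}k.
\]
Reversing the order of the samples gives the same bound for $r_i^>$, and we add
the two bounds. Bob's side is symmetric.
\end{proof}

\begin{lemma}[Pairwise products]\label{lem:pairs}
Fix $(i,j)$. Let $W$ be $h$, or $Z_{i'j'}$, or $G_{i'j'}$, where
$(i',j')\ne(i,j)$. Then $|\E[G_{ij}W]|\le\eta$.
\end{lemma}

We first use this to finish the argument.

\begin{proof}[Proof of Lemma~\ref{lem:mse}]
Let $G=\frac1{st}\sum_{i,j}G_{ij}$ and
$D=\frac1{(st)^2}\sum_{i,j}\E[a_ib_j]$. Since $a_ib_j\ge1-(1-a_i)-(1-b_j)$,
Lemma~\ref{lem:free} gives
\[
D\ge\frac1{st}\Bigl(1-\frac{2M_A}{sk}-\frac{2M_B}{tk}\Bigr)\ge\frac1{2st}.
\]
Expand $\E[GF]$, $\E[G^2]$ and $\E[Gh]$ as averages of products. The diagonal
products in the first two are $G_{ij}Z_{ij}=G_{ij}^2=a_ib_j$, because $f$ takes
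values in $\{-1,1\}$. Lemma~\ref{lem:pairs} bounds all the other products.
Therefore
\[
\E[GF]\ge D-\eta,\qquad\E[G^2]\le D+\eta,\qquad\E[Gh]\le\eta.
\]
Finally, $(F-h-G)^2\ge0$ implies
\[
\E\bigl[(F-h)^2\bigr]\ge2\E[GF]-2\E[Gh]-\E[G^2]\ge D-5\eta
\ge\frac1{2st}-150\cdot4^{-k}.\qedhere
\]
\end{proof}

\subsection{Expectations of pairwise products}\label{sec:pairs}

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
Let $X_*=X_{<i}$ if $i'<i$, and $X_*=X_{>i}$ otherwise. Let $Y_*=Y_{<j}$ if
$j'<j$, and $Y_*=Y_{>j}$ otherwise. (When $W=h$, either choice will do.)
Condition on any values of $\Pi,X_*,Y_*$, and write $\E'$ for the conditional
expectation. By Fact~\ref{fact:protocol}, $X$ and $Y$ are still independent, and
$X_i$ has distribution $P(\cdot\mid\Pi,X_*)$. Now $h$ is a constant, and at
least one of $X_{i'},Y_{j'}$ is fixed, so $Z_{i'j'}$ depends on only one
player's samples. In all three cases, then, $W=\alpha(X)\beta(Y)$ for some
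functions with $|\alpha|,|\beta|\le1$. By independence,
\[
{\E}'[G_{ij}W]=\sum_{x,y}u(x)v(y)f(x,y),
\]
where $u(x)={\E}'[a_i\,\alpha\,\ind{X_i=x}]$ and
$v(y)={\E}'[b_j\,\beta\,\ind{Y_j=y}]$. If $P(x\mid\Pi,X_*)\le L\Theta_X(x)$,
then $|u(x)|\le L\Theta_X(x)$. If not, then $X_i=x$ forces $a_i=0$, so $u(x)=0$.
In the same way, $|v(y)|\le L\Theta_Y(y)$ for every $y$. Fact~\ref{fact:disc}
gives $|{\E}'[G_{ij}W]|\le\eta$, and we average over the conditioning.
\end{proof}

This completes the proof of part (a), and hence of the theorem of
\cite{GMRSW25}.

\section{Lower bound for constant failure probability}

Reducing the failure probability from $1/3$ to $\eps^2$ by repetition would lose
a factor of $\log(1/\eps)$. To avoid this loss, we truncate the output to the
typical range of $F$, so that a failure costs little in mean square.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take the median of a constant number of runs to make the failure probability at
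most $2^{-10}$. This multiplies $M_A$ and $M_B$ by a constant. Define $s,t,F,h$
for the new protocol as in Section~\ref{sec:main}, and let
$\sigma=1/\sqrt{st}$. It suffices to show that $\sigma<30\eps$. Suppose instead
that $\sigma\ge30\eps$.

We first check that $\E[F^4]\le4\sigma^4$. Write $F^4$ as the average of
$(st)^4$ products of four entries $Z_{ij}$. In at most $3(st)^2$ of these
products every entry occurs an even number of times, and they contribute at most
$3\sigma^4$ in total. In any other product, some $Z_{ij}$ occurs exactly once.
Fix all samples except $X_i$ and $Y_j$. The other three factors then multiply to
$\alpha(X_i)\beta(Y_j)$ with $|\alpha|=|\beta|=1$. By Fact~\ref{fact:disc} with
$L=1$, the product has expectation at most
$4\cdot2^{-4k}\le4\eps^4\le\sigma^4$. This proves the fourth moment bound.

Let $\tau=4\sigma$, and let $[z]$ denote the point of $[-\tau,\tau]$ nearest to
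$z$. We have $|z-[z]|\le z^2/(4\tau)$, since $(|z|-2\tau)^2\ge0$. The map
$z\mapsto[z]$ is $1$-Lipschitz, so
\[
|F-[h]|\le|F-[F]|+|[F]-[h]|
\le\frac{F^2}{4\tau}+\eps+2\tau\cdot\ind{|F-h|>\eps}.
\]
Taking $L^2$ norms over the samples and the coins gives
\[
\E\bigl[(F-[h])^2\bigr]^{1/2}
\le\frac{2\sigma^2}{16\sigma}+\frac\sigma{30}+8\sigma\cdot2^{-5}<\frac\sigma2.
\]
However, Lemma~\ref{lem:mse}, applied to $[h]$ for each value of the coins,
gives $\E[(F-[h])^2]\ge\sigma^2/2-150\eps^2\ge\sigma^2/3$. This is a
contradiction.
\end{proof}

\section{Further related work}

\paragraph{Lifting.}
Blockwise density comes from G\"o\"os, Lovett, Meka, Watson and Zuckerman
\cite{GLMWZ16}, and the decomposition adapted in \cite{GMRSW25} follows Kothari,
Meka and Raghavendra \cite{KMR17}. It controls every subset of the unfixed
coordinates. A second moment involves only two of a player's samples at a time,
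and for this the two orders of the chain rule are enough. Fact~\ref{fact:disc}
is standard, and its version for probability distributions appears in
\cite{GMRSW25}. Their tensoring lemmas also condition on other samples so as to
leave a single copy of $f$, and Lemma~\ref{lem:pairs} borrows that idea.

\paragraph{Information and discrepancy.}
Discarding outcomes of large likelihood ratio is a standard step, and is the
classical case of the substate theorem of Jain, Radhakrishnan and Sen
\cite{JRS02}. Braverman and Weinstein \cite{BW16} showed that small discrepancy
forces large information cost for one copy of $f$. Direct sum arguments such as
\cite{BBCR13} use the chain rule in opposite orders for the two players. We
apply both orders to the same player's input.

\paragraph{Gap-Hamming and gap-majority.}
Lower bounds for Gap-Hamming \cite{CR12,She12,Vid12} also show that a bilinear
form cannot be concentrated on a large rectangle. Sawettamalya and Yu
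\cite{SY26} prove a direct sum theorem for the variance of $\sum_if(X_i,Y_i)$
given the transcript. They pass from constant failure probability to variance by
following Braverman, Garg and Woodruff \cite{BGW20}, and our truncation serves
the same purpose. Their summands have disjoint inputs, whereas the $st$ summands
here share $s+t$ samples. We do not use these results.

\end{document}
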